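\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcounter{para}
\newcommand{\para}[1]{\refstepcounter{para}\paragraph{$\mathcal P$\arabic{para}. #1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Wq}{\mathsf W_q}
\newcommand{\SU}{\mathsf{SU}}
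\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\title{Sharp semiclassical rates and fluctuations for Yang--Mills\\ random connections on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the speed at which the Yang--Mills random connection in Morse gauge, on a closed oriented surface of area $t$, approaches the Atiyah--Bott--Goldman measure as $t\to0$. Dang and Nohra proved this convergence for $\SU(N)$ in anisotropic Banach spaces. We show that the Kantorovich distance in these spaces has exact order $\sqrt t$, except on the torus, where it has exact order $\sqrt t\log^2(1/t)$.

For every compact connected Lie group, with flat components compared in the group, we find the exact order of the $q$-Wasserstein distance for all $1\le q<\infty$. It changes at $q=\kappa$, the codimension of the singular locus of the moduli space. We also identify the Gaussian fluctuations around the limit, and the leading constant when $q<\kappa$ and $\kappa>2$.
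\end{abstract}

\tableofcontents

\section{Introduction}

The Yang--Mills measure on a compact surface of area $t$ gives a meaning to the Gibbs measure $\exp(-S_{\mathsf{YM}}(A)/t)\,\mathcal DA$. As $t\to0$ it concentrates on flat connections, whose moduli space carries the symplectic form of Atiyah--Bott \cite{AB} and Goldman \cite{Gol}. Witten \cite{Wit} used this limit to compute symplectic volumes. The normalized volume is called the Atiyah--Bott--Goldman (ABG) measure. Convergence of holonomies to this measure was proved by Forman \cite{For}, Liu \cite{Liu} and Sengupta \cite{Sen03} in genus at least two, and by Sengupta \cite{Sen94} on the torus for $\SU(2)$ and $\mathsf{SO}(3)$. Alekseev, Meinrenken and Woodward \cite{AMW} gave a symplectic derivation of the volume formulas, and L\'evy and Norris \cite{LN} proved a large deviation principle.

One can also follow the connection itself. It was constructed as a random distribution by Chevyrev \cite{Che} on the torus, and in \cite{CDGRT,DN0} on all closed oriented surfaces by means of the Morse gauge. In this gauge it is the sum of a noise component and a finite-dimensional flat component. Dang and Nohra \cite[Theorem 2.4]{DN} proved that for $\SU(N)$ it converges in law, in anisotropic Banach spaces, to the ABG measure. Their proof proceeds by tightness and identification of the limit. It bounds the noise with a loss in the power of $t$, and gives no rate for the flat component.

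The obstacle to a rate is the singular locus of the moduli space. Near a regular flat connection the action is transversally quadratic, and typical displacements have size $t^{1/2}$. Near a singular one it is quartic in some directions, and they have size $t^{1/4}$. The Wasserstein bounds for Gibbs measures in \cite{DBD,HRS} require non-degeneracy conditions which fail at such points. The singular asymptotics of moment map integrals in \cite{Ram,KR} concern smooth amplitudes, whereas a transport bound may use only one derivative of the amplitude.

This paper makes three contributions.
\begin{enumerate}
\item \textbf{The sharp rate in the anisotropic spaces.} In the setting of \cite{DN} we prove matching upper and lower bounds for the Kantorovich distance, for all $N$ and in every genus.
\item \textbf{All groups and all Wasserstein exponents.} For every compact connected group and every bundle carrying a flat connection, we find the exact order of every $q$-Wasserstein distance. The main tool is a set of weighted inequalities for the measures $e^{-|\mu|^2/2t}\dd x$, where $\mu$ is a moment map. They are uniform in $t$ and hold across the singularities of $\mu^{-1}(0)$.
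\item \textbf{Gaussian fluctuations.} After division by $\sqrt t$, the deviation from the set of flat connections converges in law to an explicit field, which is Gaussian given the limiting flat connection. This field gives the leading constant in the distance whenever $q<\kappa$ and $\kappa>2$.
\end{enumerate}

\section{Main results}

We first recall the model and then state the results in the order above. Implicit constants never depend on $t$.

\subsection{The sharp rate in the anisotropic spaces}

\para{Flat connections in the Morse gauge.}
Let $\Sigma$ be a closed connected oriented surface of genus $g\ge0$, with an area form $\sigma$ of total mass one. Let $V$ be the gradient of a perfect Morse function $f$, as in \cite[\S3.2]{DN}. Blowing up the maximum of $f$ produces a boundary circle. The $2g$ unstable curves of the saddles define currents $U_a$ and meet this circle in $4g$ points.

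Let $G\neq\{1\}$ be a compact connected Lie group with a bi-invariant metric. Write $\g=\kk\oplus\mathfrak c$, where $\kk=[\g,\g]$ and $\mathfrak c$ is the centre. The universal cover of $G$ is $\widetilde G=K\times\mathfrak c$, with $K$ compact and simply connected. A connection in Morse gauge has the form
\[
A=A_\Nc+\sum_{a=1}^{2g}\log(x_a)\,U_a,\qquad x=(x_a)\in M:=G^{2g},
\]
and we identify it with the pair $(A_\Nc,x)$. Going round the boundary circle from a fixed origin, one reads a word in which each $x_a$ and each $x_a^{-1}$ occurs once. We multiply from left to right. Evaluating this word on arbitrary lifts to $\widetilde G$ defines a map $w:M\to K$.

A $G$-bundle carrying a flat connection is labelled by an element $z$ of the kernel of $K\to G$, with $z=1$ if $g=0$. We fix such a bundle. Its flat connections form $Z=w^{-1}(z)$, and its moduli space is $Z/G$. Let $\nu_0$ be the conjugation invariant probability measure on $Z$ which projects to the normalized symplectic volume of the principal stratum of $Z/G$. The ABG random connection is $A_0=(0,\rho)$, where $\rho$ has law $\nu_0$.

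\para{The Yang--Mills random connection.}
Let $\xi$ be a $\g$-valued white noise on $(\Sigma,\sigma)$. Let $\A(\xi)=\iota_V\mathcal L_V^{-1}(\xi\sigma)$ be the Gaussian current of \cite{CDGRT,DN}. Its integral along a curve transverse to $V$ is the integral of $\xi\sigma$ over the region swept by the curve under the backward flow, and $\dd\A(\xi)=\xi\sigma$ away from the maximum.

Throughout, $\W$ is \emph{any} separable Banach space which contains $\A(\xi)$ almost surely and embeds continuously in the $\g$-valued $1$-currents on $\Sigma$ minus a finite set. The anisotropic spaces $\W^{\alpha,p,s,\ell}$ in which \cite[Theorem 5.2 and Appendix A]{DN} realize the free field are examples.

The free boundary field of area $t$ is $(\sqrt t\,\A(\xi),x)$, where $x$ is Haar distributed and independent of $\xi$. For almost every $p\in\Sigma$, the flow line through $p$ ends on the boundary circle. Let $\mathsf s(p)\in[0,1]$ be the area covered by the flow lines ending between the origin and that endpoint. This parametrizes the circle by $[0,1]$. Let $h_s(x)$ be the product of the letters read up to time $s$, and set
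\begin{equation}\label{eq:X}
B_s=\int_{\{\mathsf s\le s\}}\Ad(h_{\mathsf s}(x))\,\xi\,\sigma,\qquad \dd X_s=\sqrt t\,X_s\circ\dd B_s,\qquad X_0=1\in\widetilde G.
\end{equation}
Given $x$, the process $B$ is a standard Brownian motion in $\g$. Parallel transport along the circle, with its jumps at the unstable curves, is $X_sh_s(x)$. The Yang--Mills random connection $A_t=(A_{\Nc,t},x_t)$ is the free field conditioned on
\begin{equation}\label{eq:close}
X_1\,w(x)=z.
\end{equation}
The use of the lifted holonomy to select the bundle follows Sengupta \cite{Sen97}. In Section \ref{ss:cond} we make the conditioning precise, and check that for simply connected $G$ it gives the field $A_{\Sigma,t\sigma}$ of \cite{DN}.

Let $\log$ be a logarithm of minimal norm. As in \cite{DN}, let $\mathcal B$ be the space of sums $A_\Nc+\sum_aY_aU_a$ with $A_\Nc\in\W$ and $Y_a\in\g$, normed by $\|A_\Nc\|_\W+\max_a|Y_a|$.

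\begin{thm}\label{thm:B}
Let $G=\SU(N)$ with $N\ge2$. As $t\to0$,
\[
\sup_{F:\mathcal B\to\R,\ \mathrm{Lip}(F)\le1}\big|\E F(A_t)-\E F(A_0)\big|\asymp
\begin{cases}\sqrt t&\text{if }g\ne1,\\ \sqrt t\,\log^2(1/t)&\text{if }g=1.\end{cases}
\]
\end{thm}

\subsection{All groups and all Wasserstein exponents}

The extra factor on the torus comes from the discontinuities of the logarithm. To remove the dependence on this choice, we compare flat components in the group. For $1\le q<\infty$, set
\[
\Wq(A_t,A_0)=\inf\ \E\Big[\big(\|A_{\Nc,t}\|_\W+\dist(x_t,\rho)\big)^q\Big]^{1/q},
\]
where the infimum is over all couplings of $A_t$ and $A_0$.

For $\rho\in Z$, let $\z_\rho\subset\g$ be the subalgebra fixed by all the $\Ad(\rho_a)$. Let $S\subset Z$ be the set where $\dim\z_\rho$ is not minimal. Let $\kappa$ be the codimension of $S/G$ in $Z/G$, with $\kappa=\infty$ if $S$ is empty.

\begin{thm}\label{thm:W}
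For every $G$, $g$ and $z$ as above and every $1\le q<\infty$, as $t\to0$,
\[
\Wq(A_t,A_0)\asymp\begin{cases}
t^{1/2}&\text{if }q<\kappa,\\
t^{1/2}\log^{1/q}(1/t)&\text{if }q=\kappa,\\
t^{\frac14+\frac{\kappa}{4q}}&\text{if }q>\kappa.
\end{cases}
\]
\end{thm}

\begin{proposition}[The critical exponent]\label{prop:kappa}
If $g=0$, then $\kappa=\infty$. If $g=1$, then $\kappa=2$ when some $\z_\rho$ is non-abelian, and $\kappa=\infty$ otherwise. If $g\ge2$, then
\[
\kappa=(2g-2)D-2,\qquad D=\inf\big\{\dim\Ad(K)Y:\ 0\ne Y\in\kk\cap\z_\rho,\ \rho\in Z\big\}.
\]
For the trivial bundle, $D$ is the least dimension of a non-zero adjoint orbit of $K$. In particular, for $\SU(N)$ one has $\kappa=2$ if $g=1$, and $\kappa=4(g-1)(N-1)-2$ if $g\ge2$.
\end{proposition}

For example, for $\SU(N)$ the distance $\mathsf W_2$ has order $\sqrt{t\log(1/t)}$ when $g=1$ or $N=g=2$, and order $\sqrt t$ in all other cases.

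\subsection{Gaussian fluctuations}

Near $Z$, put $\mu=\log(z^{-1}w)$. Write $x_t=\exp_{\rho_t}(v_t)$, where $\rho_t\in Z$ and $|v_t|=\dist(x_t,Z)$, with a measurable choice. For $\rho\in Z$, let
\[
\xi^\rho=\xi-\mathrm{pr}_{\z_\rho}\int_\Sigma\xi\,\sigma,
\]
where $\mathrm{pr}$ denotes orthogonal projection. Let $v^\rho\in T_\rho M$ be the shortest solution of the linearization of \eqref{eq:close},
\[
\dd\mu_\rho(v^\rho)=-\int_\Sigma\Ad(h_{\mathsf s}(\rho))\,\xi^\rho\,\sigma.
\]

\begin{thm}\label{thm:CLT}
Let $\rho$ have law $\nu_0$ and be independent of $\xi$. As $t\to0$,
\[
\big(\rho_t,\ t^{-1/2}v_t,\ t^{-1/2}A_{\Nc,t}\big)\longrightarrow\big(\rho,\ v^\rho,\ \A(\xi^\rho)\big)\qquad\text{in law in }TM\times\W.
\]
\end{thm}

\begin{thm}\label{thm:const}
If $1\le q<\kappa$ and $\kappa>2$, then
\[
\lim_{t\to0}t^{-1/2}\,\Wq(A_t,A_0)=\E\Big[\big(\|\A(\xi^\rho)\|_\W+|v^\rho|\big)^q\Big]^{1/q}.
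\]
\end{thm}

When $q\ge\kappa$ or $\kappa=2$, we obtain the order of $\Wq$ but not a leading constant.

\begin{remark}
For $g\ge1$, an arbitrary $G$-bundle is labelled by some $(z,c)\in K\times\mathfrak c$ with $z$ central, and our proofs use no other property of $z$. Conditioning the $\mathfrak c$-component of $X_1$ to equal $c$ just adds the deterministic term $\A(c)$ to the noise. After subtracting this term, Theorems \ref{thm:W}, \ref{thm:CLT} and \ref{thm:const} therefore hold for all bundles in positive genus.
\end{remark}

\subsection{Organization of the paper}
Section \ref{s:geom} describes the singularities of $Z$ and computes $\kappa$. Section \ref{s:ineq} proves the weighted inequalities. Section \ref{s:field} treats the conditioned field and its fluctuations. Section \ref{s:limit} contains the transport estimates.

\section{The moduli space of flat connections near its singular points}\label{s:geom}

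Near each of its points, $Z$ is the product of a vector space and a quadratic cone. The cone is again the zero set of a moment map. This recursive structure, due to Sjamaar and Lerman \cite{SL}, will drive an induction, so we describe it in general first.

\subsection{General definitions}

A \emph{moment space} is a manifold $M$ with a continuous function $\Phi\ge0$ that has the following property. The set $Z=\Phi^{-1}(0)$ is non-empty, and a neighbourhood of $Z$ is a Hamiltonian space for a compact connected group $K$, on which $\Phi=|\mu|^2$. Here $\mu$ is an equivariant moment map, and the norm comes from an invariant inner product.

For $x\in Z$, let $K_x$ be the stabilizer, $H_x$ its identity component, $\h_x$ its Lie algebra, and $k_x=\dim K\cdot x$. The image of $\dd\mu_x$ is $\h_x^\perp$. Thus $k_x$ is the rank of the Hessian of $\Phi$ at $x$, and we call it the rank of $x$. The symplectic slice splits into symplectic subspaces,
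\[
\mathcal H_x:=\ker\dd\mu_x/T_x(K\cdot x)=\mathcal H_x^0\oplus E_x,
\]
where $\mathcal H_x^0$ is the fixed space of $H_x$. We give $E=E_x$ an invariant compatible Hermitian structure. It is then a moment space for $H_x$, with a homogeneous quadratic moment map $\mu_E$ and zero set $Z_E$.

The Marle--Guillemin--Sternberg normal form \cite[\S2]{SL} identifies a neighbourhood of $K\cdot x$, as a Hamiltonian space, with a neighbourhood of the zero section in $K\times_{K_x}(\h_x^\perp\times\mathcal H_x^0\times E)$. The moment map there is $[k,\eta,v,u]\mapsto\Ad(k)(\eta+\mu_E(u))$. Hence there are coordinates $(y,\eta,u)$ centred at $x$, with $\eta\in\R^{k_x}$ and $u\in E$, in which
\begin{equation}\label{eq:nf}
\Phi=|\eta|^2+|\mu_E(u)|^2.
\end{equation}
For $u\in Z_E$, the point $(y,0,u)$ has rank $k_x+k_u$, and $k_u=\dim H_x\cdot u$ vanishes only if $u=0$. So the points of $Z$ of rank $k_x$ form, near $x$, a submanifold of codimension $k_x+\dim E_x$. This characterizes $\dim E_x$ in terms of $\Phi$ alone. Applying it at $(y,0,u)$ and at $u$, we obtain
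\begin{equation}\label{eq:inherit}
k_{(y,0,u)}=k_x+k_u,\qquad\dim E_{(y,0,u)}=\dim E_u.
\end{equation}

\begin{definition}
A point $x\in Z$ is \emph{clean} if $E_x=0$. The space $M$ is \emph{generically clean of rank $n$} if the clean points of rank $n$ are dense in $Z$. In that case, $S$ is the set of points of $Z$ which are not clean, and
\[
d_x=\dim E_x-2(n-k_x)=\dim M-2n-\dim\mathcal H_x^0,\qquad\kappa=\inf_{x\in S}d_x.
\]
\end{definition}

The number $d_x$ is even. It is the codimension in $Z/K$ of the locus of rank $k_x$ near $x$.

\begin{lemma}\label{lem:cone}
Let $M$ be generically clean of rank $n$. Then $S=\{x\in Z:k_x<n\}$. If $x\in S$ and $E=E_x$, the following hold.
\begin{enumerate}
\item The space $E$ is generically clean of rank $n-k_x$. In the chart \eqref{eq:nf}, $S=\{\eta=0,\ u\in S_E\}$ and $d_{(y,0,u)}=d_u$.
\item For $u\in Z_E\setminus\{0\}$, we have $\dim E_u<\dim E$ and $d_u\le d_x-2$. Moreover $d_x\ge2$, and $S_E=\{0\}$ if $d_x=2$.
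\item The intersection of $Z_E$ with the unit sphere is non-empty and connected.
\end{enumerate}
\end{lemma}

\begin{proof}
By density and \eqref{eq:inherit}, $k_x\le n$, with equality if $x$ is clean. If $k_x=n$, the nearby clean points are of the form $(y,0,0)$, so $E_x=0$ by \eqref{eq:inherit}. This describes $S$. Item 1 follows from \eqref{eq:inherit} and the homogeneity of $\mu_E$.

A non-zero $u\in Z_E$ lies in $\ker\dd\mu_E(u)$, is orthogonal to its orbit, and is fixed by its stabilizer. Hence the symplectic space $\mathcal H_u^0$ is non-zero. This gives $\dim E_u<\dim E$ and $d_u=d_x-\dim\mathcal H_u^0\le d_x-2$. Clean points $u$ exist, are non-zero and have $d_u=0$, so $d_x\ge2$. The same bound applies to points of $S_E$, which completes item 2.

Finally, the set in item 3 is a circle bundle over the zero fibre of the moment map of the projective space of $E$. Moment maps of connected compact groups on compact connected manifolds have connected fibres \cite{Kir}.
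\end{proof}

\subsection{The representation variety}

We return to $M=G^{2g}$, with $K$ acting by conjugation and $\Phi=\dist(w,z)^2$. By the classification of surfaces, an automorphism of the free group turns $w$ into $\prod_i[a_i,b_i]$. It induces an equivariant diffeomorphism of $M$ which preserves Haar measure. We use four known facts.
\begin{itemize}
\item[(F1)] Near $Z$, the map $\mu=\log(z^{-1}w)$ is a moment map for a symplectic form whose reduction is the ABG form \cite[\S3.3 and \S9]{AMM}. The slice at $\rho$ is $H^1(\pi_1\Sigma,\g)$, with $\pi_1\Sigma$ acting through $\Ad\rho$ \cite{Gol}.
\item[(F2)] Along $Z$, the Liouville density is a constant multiple of the Haar density \cite{AMW}.
\item[(F3)] The set $Z$ is connected \cite[\S7]{AMM}.
\item[(F4)] Consequently $Z$ has a principal stratum. It is open and dense in $Z$, it is a manifold of constant dimension, and all its stabilizers are conjugate \cite[\S5]{SL}.
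\end{itemize}
Facts (F1)--(F3) pass from $K^{2g}$ to $G^{2g}$, because $G^{2g}$ is the quotient of the product of $K^{2g}$ and a symplectic torus by a finite group of central translations. Note that $\z_\rho=\h_\rho\oplus\mathfrak c$.

\begin{lemma}
The moment space $G^{2g}$ is generically clean. If $g\ge2$, its rank is $\dim K$.
\end{lemma}

\begin{proof}
On the principal stratum, $k_\rho$ and $\dim E_\rho$ are constant. Clean points form an open subset of $Z$, so it suffices to find one. For $g=0$, $M$ is a point.

For $g=1$, the commuting operators $\Ad(a_1)$ and $\Ad(b_1)$ split $\g\otimes\mathbb C$ into characters of $\mathbb Z^2$. Non-trivial characters have no cohomology. Hence
\begin{equation}\label{eq:torus}
\mathcal H_\rho=\z_\rho\oplus\z_\rho,\qquad E_\rho=[\z_\rho,\z_\rho]\oplus[\z_\rho,\z_\rho].
\end{equation}
Multiplication by $z$ acts on the Weyl alcove of $K$ by an affine isometry, so it fixes the barycentre. Thus there is a regular $b\in K$ such that $zb=aba^{-1}$ for some $a$. The point $(a,b)$ lies in $Z$ and has abelian $\z_\rho$, so it is clean.

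For $g\ge2$, let $L\subset K$ be any closed connected subgroup with $z\in[L,L]$. We claim that some point of $Z$ has entries which generate a dense subgroup of $L$. By Auerbach's theorem, two elements $a_1,b_1$ generate a dense subgroup of $L$. By Got\^o's theorem every element of $[L,L]$ is a commutator (see \cite[Chapter 6]{HM}). So we can solve $[a_2,b_2]=[a_1,b_1]^{-1}z$ in $L$, and set the other entries to $1$. Taking $L=K$ gives a point with $\h_\rho=0$, which is clean of rank $\dim K$.
\end{proof}

By Lemma \ref{lem:cone}, the set $S$ and the number $\kappa$ of this section are those of Theorem \ref{thm:W}.

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
The case $g=0$ is clear. Let $g=1$. By \eqref{eq:torus}, $\rho=(a,b)$ lies in $S$ exactly when $\mathfrak s=[\z_\rho,\z_\rho]$ is non-zero. In that case, choose a small $Y$ in a Cartan subalgebra of $\mathfrak s$ lying on exactly one root hyperplane. At the point $(a\exp Y,b)\in Z$ we have $E=\mathfrak{su}(2)^2$. Non-zero orbits in $E$ have dimension at least $2$, so $d\le6-4$ at this point. Hence $\kappa=2$.

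Let $g\ge2$ and $\rho\in S$, so that $\h_\rho\ne0$. Let $\mathfrak l$ be the centralizer of $\h_\rho$ in $\kk$. Then $\mathcal H_\rho^0=H^1(\pi_1\Sigma,\mathfrak l\oplus\mathfrak c)$. The Euler characteristic and Poincar\'e duality give
\begin{equation}\label{eq:d}
d_\rho=(2g-2)\dim(\kk/\mathfrak l)-2\dim(\mathfrak l\cap\h_\rho).
\end{equation}
Let $\mathfrak a\subset\h_\rho$ be abelian of dimension $r\ge1$, with centralizer $\kk^{\mathfrak a}$. The weights of $\mathfrak a$ in $\kk$ span $\mathfrak a^*$. Choose $r-1$ independent weights, and a non-zero $Y\in\mathfrak a$ in their common kernel. The centralizer of $Y$ has dimension at least $\dim\kk^{\mathfrak a}+2(r-1)$. Therefore
\begin{equation}\label{eq:levi}
\dim(\kk/\kk^{\mathfrak a})\ge D+2(r-1).
\end{equation}
If $\mathfrak a$ is maximal abelian in $\h_\rho$, then $\mathfrak l\subset\kk^{\mathfrak a}$ and $\mathfrak l\cap\h_\rho\subset\mathfrak a$. So $d_\rho\ge(2g-2)(D+2r-2)-2r\ge(2g-2)D-2$.

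Conversely, let $Y\in\h_\rho$ attain $D$, and let $L\subset K$ be its centralizer, which is connected. Modulo the centre of $G$, the entries of $\rho$ come from $L$. Hence $z\in[L,L]$, and the centre of $\mathrm{Lie}(L)$ lies in $\h_\rho$. By \eqref{eq:levi}, this centre is $\R Y$. The previous proof provides $\rho'\in Z$ generating a dense subgroup of $L$. Then $\h_{\rho'}=\R Y$, and \eqref{eq:d} gives $d_{\rho'}=(2g-2)D-2$.

For $z=1$, the trivial representation fixes every $Y$. The smallest non-zero adjoint orbit of $\SU(N)$ is $\mathbb{CP}^{N-1}$.
\end{proof}

\section{Some weighted inequalities for moment maps}\label{s:ineq}

In this section, $M$ is any generically clean moment space of rank $n$, with a Riemannian metric and a smooth positive density $\dd x$. The parameter $\ep$ stands for $\sqrt t$. Set
\[
m_\ep=\ep^{-n}e^{-\Phi/2\ep^2}\dd x,\qquad\dot m_\ep=\ep\partial_\ep m_\ep,\qquad R_\ep(x)=\sqrt\ep+\dist(x,S),
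\]
with $R_\ep=1$ if $S=\emptyset$. The quantity $\ep/R_\ep$ will bound the distance that mass has to travel when $\ep$ is halved.

\subsection{The fundamental estimates}

\begin{proposition}\label{prop:key}
Let $L\subset M$ be compact and let $0\le\beta<\kappa-1$. The following hold for all $0<\ep\le1$, with a constant $C\ge1$ independent of $\ep$, $\delta$ and $F$.
\begin{itemize}
\item[(a)] We have $m_\ep(L)\le C$. If $S\ne\emptyset$, then $m_\ep(L\cap\{R_\ep\le\delta\})\le C\delta^\kappa$ for all $\delta>0$.
\item[(b)] Let $\Oc\supset L$ be open, connected and relatively compact, with $\Oc\cap Z$ non-empty and connected. For $F\in C^1(\Oc)$,
\[
\inf_{c\in\R}\int_L|F-c|\,R_\ep^{-\beta-1}\,\dd m_\ep\le C\int_\Oc|\nabla F|\,R_\ep^{-\beta}\,\dd m_{C\ep}.
\]
\item[(c)] For $F\in C^1(M)$ supported in $L$,
\[
\Big|\int F\,\dd\dot m_\ep\Big|\le C\ep\int\big(|F|+|\nabla F|\big)R_\ep^{-1}\,\dd m_{C\ep}.
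\]
\end{itemize}
\end{proposition}

The value $\beta=0$ is always allowed, since $\kappa\ge2$. Define
\[
r_q(\ep)=\ep\ \ (q<\kappa),\qquad r_q(\ep)=\ep\log^{1/q}(e/\ep)\ \ (q=\kappa),\qquad r_q(\ep)=\ep^{\frac12+\frac\kappa{2q}}\ \ (q>\kappa).
\]
Since $R_\ep\ge\sqrt\ep$, a dyadic decomposition in (a) gives
\begin{equation}\label{eq:Rq}
\ep\,\|R_\ep^{-1}\|_{L^q(L,m_\ep)}\lesssim r_q(\ep)\qquad(1\le q<\infty).
\end{equation}

We shall use a few elementary remarks without further mention. We have $m_\ep\le C^nm_{C\ep}$ and $R_\ep\asymp R_{C\ep}$. Any polynomial in $\Phi/\ep^2$ is absorbed by replacing $m_\ep$ with $m_{2\ep}$. The proposition is unaffected by a change of metric or density; in (c), one absorbs the new density into $F$. Once known for $\ep\le1$, it holds for $\ep$ in any bounded range. Finally, an open set which meets $Z$ contains a clean point, so its $m_\ep$-mass is bounded below by \eqref{eq:nf}.

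\subsection{Proof of Proposition \ref{prop:key}}

We argue by induction on $\max_{x\in Z}\dim E_x$. We prove the estimates on each cone $E_x$, then in each chart \eqref{eq:nf}, and then on $M$. Only the first step uses the induction hypothesis, and it is void when $S=\emptyset$.

\para{Scaling near the vertex of a cone.}
Fix $x\in S$. Until the paragraph on charts, we work on $E=E_x$, with its own $m_\ep$ and $R_\ep$, and put $d=d_x$. The number $\kappa$ remains that of $M$. We prove (a)--(c) with $L=\overline{\mathbb B}_1$ and $\Oc=\mathbb B_4$, where $\mathbb B_r$ is the open ball of radius $r$. By homogeneity, for $s>0$,
\begin{equation}\label{eq:scale}
\int F\,\dd m_\ep=s^d\int F(s\,\cdot)\,\dd m_{\ep/s^2},\qquad R_\ep(su)=sR_{\ep/s^2}(u).
\end{equation}
The first identity also holds for $\dot m$. In particular, balls of any other radius follow by dilation.

Let $\ep_j=4^j\ep$, and let $J$ be the integer with $1/4<\ep_J\le1$. Fix a smooth $\phi$ equal to $1$ on $\mathbb B_1$ and supported in $\overline{\mathbb B}_2$. For $0\le j<J$, set
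\[
\psi_j=\phi-\phi(2\,\cdot),\qquad L_j=\{\tfrac12\le|u|\le2\},\qquad\Oc_j=\{\tfrac14<|u|<4\}.
\]
Set also $\psi_J=\phi$, $L_J=\overline{\mathbb B}_2$ and $\Oc_J=\mathbb B_4$. Then $\phi=\sum_{j\le J}\psi_j(2^j\cdot)$. The sets $2^{-j}L_j$ cover $\overline{\mathbb B}_2$, and the sets $2^{-j}\Oc_j$ have bounded overlap.

Estimates (a)--(c) hold for $(L_j,\Oc_j)$ at the parameter $\ep_j$, and at fixed multiples of it, uniformly in $j$. For $j<J$ this is the induction hypothesis for $E\setminus\{0\}$. Indeed, by Lemma \ref{lem:cone}, the spaces $E_u$ have smaller dimension, the critical exponent of $E\setminus\{0\}$ is at least $\kappa$, and $\Oc_j\cap Z_E$ is non-empty and connected. For $j=J$ all weights are comparable to $1$, and (b) is the usual Poincar\'e inequality.

\para{The mass of a cone.}
By \eqref{eq:scale}, $m_\ep(\overline{\mathbb B}_2)\lesssim\sum_j2^{-jd}\lesssim1$. For $\delta\le1$, likewise,
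\[
m_\ep(\overline{\mathbb B}_2\cap\{R_\ep\le\delta\})\le\sum_{j\le J}2^{-jd}\,m_{\ep_j}\big(L_j\cap\{R_{\ep_j}\le2^j\delta\}\big).
\]
If $S_E=\{0\}$, then $R_{\ep_j}\ge1/2$ on $L_j$. Only indices with $2^{-j}\le2\delta$ contribute, and the sum is $O(\delta^d)=O(\delta^\kappa)$. Otherwise $\kappa\le d-2$ by Lemma \ref{lem:cone}, and the sum is at most $C\sum_j2^{-jd}(2^j\delta)^\kappa\lesssim\delta^\kappa$. This proves (a). Together with \eqref{eq:Rq} and \eqref{eq:scale}, it gives
\begin{equation}\label{eq:ball}
\int_{2^{-j}\overline{\mathbb B}_2}R_\ep^{-\beta-1}\,\dd m_\ep\lesssim2^{-j(d-\beta-1)}\qquad(0\le j\le J).
\end{equation}

\para{The Hardy inequality on a cone.}
Put $F_j=F(2^{-j}\cdot)$ and $I_j(p)=\int_{\Oc_j}|\nabla F_j|R_{\ep_j}^{-p}\,\dd m_{C\ep_j}$. By \eqref{eq:scale}, for every $p\ge0$,
\begin{equation}\label{eq:sumI}
\sum_{j\le J}2^{-j(d-p-1)}I_j(p)\lesssim\int_{\mathbb B_4}|\nabla F|\,R_\ep^{-p}\,\dd m_{C\ep}.
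\end{equation}
Let $C_1$ be the constant in (c) for the sets $L_j$. If $C$ is large, (b) at the parameter $C_1\ep_j$ provides numbers $c_j$ such that
\begin{equation}\label{eq:cj}
\int_{L_j}|F_j-c_j|\,R_{\ep_j}^{-\beta-1}\,\dd m_{C_1\ep_j}\lesssim I_j(\beta),\qquad|c_j-c_{j-1}|\lesssim I_j(\beta)+I_{j-1}(\beta).
\end{equation}
The second bound follows from the first, because $L_j\cap2L_{j-1}$ contains the shell $\{1<|u|<2\}$, whose $m_{\ep_j}$-mass is bounded below.

On $2^{-j}L_j$ we have $|F-c_0|\le|F-c_j|+\sum_{1\le i\le j}|c_i-c_{i-1}|$. Moreover $2^{-j}L_j\subset2^{-i}\overline{\mathbb B}_2$ for $i\le j$. Hence \eqref{eq:ball} and \eqref{eq:cj} give
\[
\int_{\overline{\mathbb B}_2}|F-c_0|\,R_\ep^{-\beta-1}\,\dd m_\ep\lesssim\sum_{j\le J}2^{-j(d-\beta-1)}I_j(\beta).
\]
By \eqref{eq:sumI}, this proves (b).

\para{The derivative in $\ep$ on a cone.}
We first show that
\begin{equation}\label{eq:b}
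b(\ep):=\int\phi\,\dd\dot m_\ep=\sum_{j\le J}2^{-jd}\int\psi_j\,\dd\dot m_{\ep_j}=O(\ep).
\end{equation}
Each integral in the sum is $O(\ep_j)$, by (c) and \eqref{eq:Rq} on $L_j$. This suffices if $d\ge4$.

If $d=2$, all points of $Z_E\setminus\{0\}$ are clean. In a chart at a clean point, the $m_\ep$-integral of a smooth compactly supported function has the form $\int a(y,\ep\eta)e^{-|\eta|^2/2}\,\dd y\,\dd\eta$. This is a smooth even function of $\ep$. Regions away from $Z_E$ contribute exponentially small terms. Therefore $\int\psi_j\,\dd\dot m_{\ep_j}=O(\ep_j^2)$ for $j<J$, and the same bound is trivial for $j=J$. The sum is then $O(4^J\ep^2)=O(\ep)$, which proves \eqref{eq:b}.

Now let $F$ be supported in $\overline{\mathbb B}_1$, and take $c_j$ as in \eqref{eq:cj} with $\beta=0$. Since $F$ vanishes on $\{1<|u|<2\}$, we have $|c_0|\lesssim I_0(0)$. Summation by parts gives
\[
\int F\,\dd\dot m_\ep=\sum_{j=0}^J2^{-jd}\int(F_j-c_j)\psi_j\,\dd\dot m_{\ep_j}+c_0\,b(\ep)+\sum_{j=1}^J(c_j-c_{j-1})\,2^{-jd}\,b(\ep_j).
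\]
We apply (c) on $L_j$ to the first sum, and use \eqref{eq:cj}, \eqref{eq:b} and $I_j(0)\lesssim I_j(1)$. This yields
\[
\Big|\int F\,\dd\dot m_\ep\Big|\lesssim\sum_{j\le J}2^{-jd}\ep_j\,I_j(1)=\ep\sum_{j\le J}2^{-j(d-2)}I_j(1).
\]
By \eqref{eq:sumI} with $p=1$, this proves (c).

\para{Charts.}
Let $x\in Z$. In the chart \eqref{eq:nf}, we may assume that
\[
m_\ep=\dd y\otimes\mathsf g_\ep\otimes m_\ep^E,\qquad\mathsf g_\ep=\ep^{-k_x}e^{-|\eta|^2/2\ep^2}\dd\eta.
\]
If $E=0$, then $m_\ep^E$ is a unit mass and $R_\ep^E=1$. Near $x$, Lemma \ref{lem:cone} gives $R_\ep^E(u)\lesssim R_\ep\lesssim(1+|\eta|/\ep)R_\ep^E(u)$. We may therefore replace $R_\ep$ by $R_\ep^E$ on both sides of the estimates. We work on $Q\times\overline{\mathbb B}_r$, where $Q$ is a small centred cube in the variables $(y,\eta)$ and $r$ is small.

Estimate (a) follows from Fubini's theorem. For (c), the derivative falls either on $m_\ep^E$, which we have treated, or on $\mathsf g_\ep$. In the second case,
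\[
\Big|\int F\,\dd\dot{\mathsf g}_\ep\Big|=\Big|\int\eta\cdot\nabla_\eta F\,\dd\mathsf g_\ep\Big|\lesssim\ep\int|\nabla F|\,\dd\mathsf g_{2\ep}.
\]

For (b), let $\bar F(y,\eta)$ be the $m_\ep^E$-mean of $F(y,\eta,\cdot)$ over $\overline{\mathbb B}_r$. On this ball, both $m_\ep^E$ and $(R_\ep^E)^{-\beta-1}m_\ep^E$ have mass comparable to $1$. So (b) on $E$ holds with $c=\bar F(y,\eta)$. It remains to prove that
\[
\inf_c\int_Q|\bar F-c|\,\dd y\,\dd\mathsf g_\ep\lesssim\int_Q|\nabla\bar F|\,\dd y\,\dd\mathsf g_\ep.
\]
On an interval $[-l,l]$, any weight $\omega$ which is a non-increasing function of the distance to $0$ satisfies $\int|\varphi-\varphi(0)|\,\omega\le l\int|\varphi'|\,\omega$. Averaging over one coordinate at a time gives the required inequality. Thus (a)--(c) hold for some compact neighbourhood $L_x$ of $x$ and some open $\Oc_x\supset L_x$, which can be taken arbitrarily small.

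\para{Patching.}
On a compact set disjoint from $Z$, we have $R_\ep\asymp1$, $m_\ep\lesssim\dd x$ and $|\dot m_\ep|\lesssim\ep\,m_{2\ep}$. So (a) and (c) follow from a finite cover and a partition of unity.

For (b), cover $L\cap Z$ by the interiors of a finite non-empty family of sets $L_x$ with $\Oc_x\subset\Oc$. Since $\Oc\cap Z$ is connected, we can enlarge the family so that any two members are joined by a chain in which consecutive interiors meet at a point of $Z$. The part $L'$ of $L$ outside these interiors is compact and disjoint from $Z$. Choose $C_2\ge1$ with $\sup_\Oc\Phi\le C_2^2\inf_{L'}\Phi$.

Let $c_x$ be the constants given by (b) on $L_x$ at the parameter $C_2\ep$. The overlaps have mass bounded below, so the $c_x$ differ from each other by at most the right-hand side of (b). Hence a single constant $c=c_{x_0}$ works on all the $L_x$. On $L'$, the usual Poincar\'e inequality gives
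\[
\int_{L'}|F-c|\,\dd x\lesssim\int_\Oc|\nabla F|\,\dd x+\int_{L_{x_0}}|F-c|\,\dd x.
\]
By the choice of $C_2$, we may replace $\dd x$ by $m_\ep$ on the left and by $m_{C_2\ep}$ on the right. This proves (b) and completes the induction.\qed

\section{The Yang--Mills random field}\label{s:field}

From now on $M=G^{2g}$, the density $\dd x$ is Haar measure, and $\ep=\sqrt t\le1$. By (F3), Proposition \ref{prop:key} applies with $L=\Oc=M$. We describe the law of the flat component, then the law of the noise given the flat component, and then their joint limit.

\subsection{The flat component}

Let $p_t$ be the heat kernel of $\frac12\Delta$ on $\widetilde G$ with respect to Riemannian volume. Put $\hat p_t=(2\pi t)^{\dim G/2}p_t$ and $|y|=\dist(y,1)$. For $t\le1$,
\begin{equation}\label{eq:heat}
e^{-|y|^2/2t}\le\hat p_t(y)\le Ce^{-|y|^2/Ct},\qquad\big|\hat p_t(y)-\varrho(y)e^{-|y|^2/2t}\big|\le Ct\,e^{-|y|^2/Ct},
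\end{equation}
where $\varrho$ is smooth, supported near $1$, and $\varrho(1)=1$. These are the Cheeger--Yau lower bound in non-negative Ricci curvature \cite{CY}, the Gaussian upper bound, and the first term of the small time expansion \cite[Chapter 5]{Hsu}.

Write $z_x=zw(x)^{-1}$, so that $|z_x|^2=\Phi(x)$ and \eqref{eq:close} reads $X_1=z_x$. Given $x$, the variable $X_1$ has density $p_t$. So the flat component $x_t$ has law
\[
\nu_\ep=\hat m_\ep/\hat m_\ep(M),\qquad\hat m_\ep=\ep^{-n}\hat p_t(z_x)\,\dd x.
\]
By \eqref{eq:heat} and Proposition \ref{prop:key}(a),
\begin{equation}\label{eq:mhat}
m_\ep\le\hat m_\ep\lesssim m_{C\ep},\qquad|\hat m_\ep-\varrho(z_x)m_\ep|\lesssim\ep^2m_{C\ep},\qquad\hat m_\ep(M)\asymp1.
\end{equation}

\begin{lemma}\label{lem:laplace}
The pair $(\rho_t,v_t/\ep)$ converges in law to $(\rho,v)$, where $\rho$ has law $\nu_0$. Given $\rho$, the vector $v$ is orthogonal to $\ker\dd\mu_\rho$, and $\zeta=\dd\mu_\rho(v)$ is a standard Gaussian vector in $\z_\rho^\perp$.
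\end{lemma}

\begin{proof}
By Proposition \ref{prop:key}(a), the mass of a small neighbourhood of $S$ is uniformly small as $\ep\to0$. Along the manifold $Z\setminus S$, the function $\Phi$ is transversally non-degenerate, with quadratic part $|\dd\mu_\rho(v)|^2$. Laplace's method therefore gives convergence in law, with the stated conditional law of $v$, and with a smooth density for $\rho$ on $Z\setminus S$.

The principal stratum has full measure in $Z\setminus S$. At a principal point $\rho$, the group $K_\rho$ acts trivially on $\mathcal H_\rho$. By (F2) and the normal form, the density $\dd x$ along $Z$ is then proportional to the product of the invariant density on $K/K_\rho$, the density $\dd\eta$, and the symplectic volume of $Z/K$. Integration in $\eta$ contributes a constant, and the volume of $K/K_\rho$ is constant on the stratum. Hence $\rho$ has law $\nu_0$.
\end{proof}

\subsection{The conditioned noise}\label{ss:cond}

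\para{Construction by two halves.}
Put $\xi_{\le s}=1_{\{\mathsf s\le s\}}\xi$ and $\xi_{>s}=\xi-\xi_{\le s}$. Under the white noise law, $\A(\xi_{\le s})=\E[\A(\xi)\mid\xi_{\le s}]$ and $\A(\xi_{>s})$ are Gaussian vectors in $\W$. By martingale convergence,
\begin{equation}\label{eq:tail}
\E\|\A(\xi_{>s})\|_\W\longrightarrow0\qquad(s\to1).
\end{equation}

Given $x$, we condition in the usual way for a Brownian bridge. Let $\xi'=\xi_{\le1/2}$ and $\xi''=\xi_{>1/2}$. They determine $X'=X_{1/2}$ and $X''=X_{1/2}^{-1}X_1$ respectively. Sample $y\in\widetilde G$ with density $p_{t/2}(y)p_{t/2}(y^{-1}z_x)/p_t(z_x)$. Then sample $\xi'$ given $X'=y$ and, independently, $\xi''$ given $X''=y^{-1}z_x$. Call the resulting law $\mathbb Q_t^x$. By the Markov property, $\xi_{\le s}$ for $s<1$, and $\xi''$, have the respective densities
\begin{equation}\label{eq:dens}
\frac{p_{t(1-s)}(X_s^{-1}z_x)}{p_t(z_x)}\qquad\text{and}\qquad\frac{p_{t/2}(z_xX''^{-1})}{p_t(z_x)}
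\end{equation}
with respect to their white noise laws. In particular, $\A(\xi):=\A(\xi')+\A(\xi'')$ is a well-defined element of $\W$ under $\mathbb Q_t^x$. We let $A_t=(\sqrt t\,\A(\xi),x)$ under $\nu_\ep(\dd x)\,\mathbb Q_t^x(\dd\xi)$.

\begin{lemma}
If $G$ is simply connected, then $A_t$ has the law of the field $A_{\Sigma,t\sigma}$ of \cite{DN}.
\end{lemma}

\begin{proof}
Let $r$ lie strictly between the other critical values of $f$ and its maximum. Define $B^r$ and $X^r$ by \eqref{eq:X}, with $\xi$ replaced by $1_{\{f\le r\}}\xi$. The holonomy along $\{f=r\}$ is $X_1^rw(x)$. According to \cite[Definition 5.3]{DN}, the law of their field on $\{f<r\}$ is the free law weighted by $p_{t\sigma(f>r)}(X_1^rw(x))=p_{t\sigma(f>r)}((X_1^r)^{-1}z_x)$ and normalized.

The process $Y=X(X^r)^{-1}$ solves $\dd Y=\sqrt t\,Y\circ\Ad(X^r)\,\dd(B-B^r)$. Given $x$ and $1_{\{f\le r\}}\xi$, it is therefore a Brownian motion with clock $t\sigma(f>r,\mathsf s\le s)$. Fix $s<1$, and condition on $x$ and on the restriction of $\xi$ to $\{f\le r,\mathsf s\le s\}$. By centrality and the semigroup property, both $p_{t(1-s)}(X_s^{-1}z_x)$ and $p_{t\sigma(f>r)}((X_1^r)^{-1}z_x)$ have conditional expectation
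\[
p_{t-t\sigma(f\le r,\,\mathsf s\le s)}\big((X_s^r)^{-1}z_x\big).
\]
Letting $s\uparrow1$, a monotone class argument shows that the two laws agree on $\{f<r\}$. This holds for every such $r$.
\end{proof}

\begin{proposition}\label{prop:moments}
For every $1\le q<\infty$, we have $\E\|A_{\Nc,t}\|_\W^q\lesssim t^{q/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:heat} and \eqref{eq:dens}, the densities of $\xi'$ and $\xi''$ are at most $Ce^{\Phi(x)/2t}$. Fernique's theorem, applied to each half, gives
\[
\mathbb Q_t^x\big(\|\A(\xi)\|_\W>r\big)\le C\exp\big(\Phi(x)/2t-cr^2\big).
\]
So the $q$-th moment of $\|\A(\xi)\|_\W$ given $x$ is at most $C(1+\Phi(x)/t)^{q/2}$. By \eqref{eq:mhat}, the $\nu_\ep$-integral of this bound is $O(m_{C\ep}(M))=O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CLT}}

The argument is a version, in the norm of $\W$, of the classical Gaussian approximation of short Brownian bridges \cite{Mol}. By Lemma \ref{lem:laplace} and Skorokhod's representation, it suffices to find the limit of the law of $\A(\xi)$ under $\mathbb Q_t^x$ along deterministic sequences such that $t\to0$, $x\to\rho$ and $\mu(x)/\sqrt t\to\zeta$. Note that $z_x=\exp(-\mu(x))$.

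Let $B^\rho$ be the process $B$ of \eqref{eq:X} for $x=\rho$, and fix $1/2\le s<1$. Under the white noise law, $t^{-1/2}\log X_s\to B_s^\rho$ in probability. By \eqref{eq:heat}, the first density in \eqref{eq:dens} converges in probability to
\[
(1-s)^{-\dim G/2}\exp\Big(-\frac{|B_s^\rho+\zeta|^2}{2(1-s)}+\frac{|\zeta|^2}2\Big).
\]
This is the density of $\xi_{\le s}$ for white noise conditioned on $B_1^\rho=-\zeta$. By Scheff\'e's lemma, the law of $\A(\xi_{\le s})$ converges in total variation.

The density of $\xi''$ is bounded, uniformly along the sequence and also for the limit. By \eqref{eq:tail}, the remainder $\A(\xi_{>s})$ is uniformly small in $L^1$ as $s\to1$. Hence $\A(\xi)$ converges in law to the free field conditioned on $B_1^\rho=-\zeta$.

It remains to average over $\zeta$, which is standard Gaussian in $\z_\rho^\perp$. The vector $B_1^\rho$ is standard Gaussian in $\g$. Its component in $\z_\rho$ equals that of $\int\xi\,\sigma$, because every $\Ad(h_s(\rho))$ fixes $\z_\rho$ pointwise. The averaged law is therefore that of white noise conditioned on the vanishing of this component. This is the law of $\xi^\rho$, and the relation $\dd\mu_\rho(v)=-B_1^\rho$ identifies $v$ with $v^\rho$.\qed

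\medskip
Since $\dd\A(\xi^\rho)=\xi^\rho\sigma\ne0$ away from the maximum, Fatou's lemma gives
\begin{equation}\label{eq:lower}
\E\|A_{\Nc,t}\|_\W\gtrsim\sqrt t\qquad(t\to0).
\end{equation}

\section{Semiclassical limit}\label{s:limit}

We now turn Proposition \ref{prop:key} into transport estimates. We prove Theorem \ref{thm:W}, refine the argument to obtain Theorem \ref{thm:const}, and finally account for the logarithm in Theorem \ref{thm:B}.

\subsection{The order of the Wasserstein distance}

Fix $q$, with conjugate exponent $q'$. Let $\pi$ be a probability measure on $M$ with a positive bounded density. For a signed measure $\lambda$ of total mass zero, set
\[
\|\lambda\|_\pi=\sup\Big\{\int F\,\dd\lambda:\ F\in C^1(M),\ \|\nabla F\|_{L^{q'}(\pi)}\le1\Big\}.
\]
The next lemma is due to Peyre \cite{Pey} for $q=2$ and to Ledoux \cite{Led} in general. We recall the proof in the form we need.

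\begin{lemma}\label{lem:PL}
If $\pi'$ is a probability measure with bounded density, then $\Wq(\pi',\pi)\le q\|\pi'-\pi\|_\pi$.
\end{lemma}

\begin{proof}
For $q=1$ this is Kantorovich duality. For $q>1$, let $F$ be Lipschitz and let $F_s$ be the Hopf--Lax solution of $\partial_sF_s=-|\nabla F_s|^{q'}/q'$ with $F_0=F$. Put $\pi_s=\pi'+(1-s)^q(\pi-\pi')$, so that $\pi_s\ge(1-s)^q\pi$. With $a=\|\nabla F_s\|_{L^{q'}(\pi)}$, Young's inequality gives
\[
\frac{\dd}{\dd s}\int F_s\,\dd\pi_s\le-\frac{(1-s)^q}{q'}a^{q'}+q(1-s)^{q-1}a\,\|\pi'-\pi\|_\pi\le q^{q-1}\|\pi'-\pi\|_\pi^q.
\]
Integrate over $[0,1]$ and use the duality formula $\Wq^q/q=\sup_F(\int F_1\,\dd\pi'-\int F\,\dd\pi)$.
\end{proof}

\para{Comparing two nearby areas.}
Fix $0<\gamma\le1$ and let $\gamma\ep\le\ep'\le\ep$. Apply Proposition \ref{prop:key}(c) to $\varrho(z_x)F$, integrate between $\ep'$ and $\ep$, and use \eqref{eq:mhat}. This gives
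\begin{equation}\label{eq:step0}
\Big|\int F\,\dd(\hat m_\ep-\hat m_{\ep'})\Big|\le C_\gamma\,\ep\int\big(|F|+|\nabla F|\big)R_\ep^{-1}\,\dd m_{C\ep}.
\end{equation}
Taking $F=1$ shows that the total masses differ by $O(\ep)$. So the same bound holds for $\nu_\ep-\nu_{\ep'}$. We may now subtract a constant from $F$, and Proposition \ref{prop:key}(b) with $\beta=0$ yields
\begin{equation}\label{eq:step}
\Big|\int F\,\dd(\nu_\ep-\nu_{\ep'})\Big|\le C_\gamma\,\ep\int|\nabla F|\,R_\ep^{-1}\,\dd m_{C\ep}\le C'_\gamma\,r_q(\ep)\,\|\nabla F\|_{L^{q'}(m_{C\ep})}.
\end{equation}
The last step is H\"older's inequality and \eqref{eq:Rq}.

\para{The upper bound in Theorem \ref{thm:W}.}
The measure $m_{C\ep}$ is not dominated by $\nu_\ep$, so we use a reference measure with heavier tails. Let $\ep^{(k)}=\min(2^k\ep,1)$ and
\[
\bar\nu_\ep=(1-4^{-q})\sum_{k\ge0}4^{-qk}\nu_{\ep^{(k)}}=\nu_\ep+\sum_{k\ge1}4^{-qk}\big(\nu_{\ep^{(k)}}-\nu_{\ep^{(k-1)}}\big).
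\]
By \eqref{eq:mhat}, $m_{C\ep^{(k)}}\lesssim4^{qk}\bar\nu_\ep$. Also $r_q(\ep^{(k)})\le2^kr_q(\ep)$. By \eqref{eq:step}, the norm $\|\cdot\|_{\bar\nu_\ep}$ of the $k$-th term of the last sum is at most a constant times
\[
4^{-qk}\,4^{qk/q'}\,2^k\,r_q(\ep)=2^{-k}r_q(\ep).
\]
Summing over $k$, and using \eqref{eq:step} once more, we get
\begin{equation}\label{eq:ref}
\|\nu_{\gamma\ep}-\bar\nu_\ep\|_{\bar\nu_\ep}\le C_\gamma\,r_q(\ep)\qquad(0<\gamma\le1).
\end{equation}
Lemma \ref{lem:PL}, with $\gamma=1$ and $\gamma=1/2$, gives $\Wq(\nu_\ep,\nu_{\ep/2})\lesssim r_q(\ep)$. By Lemma \ref{lem:laplace}, $\nu_{2^{-j}\ep}\to\nu_0$ weakly, hence in $\Wq$ since $M$ is compact. As $r_q(2^{-j}\ep)\lesssim2^{-j/2}r_q(\ep)$, we conclude that
\begin{equation}\label{eq:flat}
\Wq(\nu_\ep,\nu_0)\lesssim r_q(\ep).
\end{equation}
By Proposition \ref{prop:moments}, removing the noise costs $O(\ep)$. Hence $\Wq(A_t,A_0)\lesssim r_q(\sqrt t)$.

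\para{The lower bound in Theorem \ref{thm:W}.}
For $q<\kappa$ it follows from \eqref{eq:lower}. Let $q\ge\kappa$. Since $\nu_0$ is carried by $Z$,
\[
\Wq(A_t,A_0)^q\gtrsim\int\dist(\cdot,Z)^q\,\dd m_\ep.
\]
Use the chart \eqref{eq:nf} at a point $x\in S$ with $d_x=\kappa$. There $\dist(\cdot,Z)\gtrsim\dist(u,Z_E)$, and the variables $(y,\eta)$ contribute a factor bounded below. The shell $\{1<|u|<2\}$ contains a clean point of positive rank. So the $m_{\ep'}^E$-integral of $\dist(u,Z_E)^q$ over this shell is at least $c\,\ep'^q$, for all $\ep'\le1$.

By \eqref{eq:scale}, the shell dilated by $2^{-j}$ contributes at least $c\,2^{-j(\kappa+q)}(4^j\ep)^q=c\,\ep^q2^{j(q-\kappa)}$, provided $4^j\ep\le1$. These shells are disjoint, and they lie in the chart for $j$ larger than a constant. The sum of their contributions is at least $c'r_q(\ep)^q$ for small $\ep$.\qed

\subsection{The leading constant}

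We prove Theorem \ref{thm:const}. Put $\ell(t)=\E[(\|A_{\Nc,t}\|_\W+|v_t|)^q]^{1/q}$. Every coupling costs at least $\ell(t)$. In particular, Theorem \ref{thm:W} with an exponent in $(q,\kappa)$ gives uniform integrability. By Theorem \ref{thm:CLT}, $\ell(t)/\ep$ then converges to the asserted constant. It remains to show that $\Wq(A_t,A_0)\le\ell(t)+o(\ep)$. We do so by contracting the normal directions to $Z$ away from $S$.

Choose $\beta>1$ with $\beta+1<\kappa$ and $\beta q<\kappa$. Fix $\gamma,\delta\in(0,1)$, and put $\tau=\delta^{\beta-1}$ and
\[
\mathsf N(F)=\int\big(|F|R_\ep^{-\beta-1}+|\nabla F|R_\ep^{-\beta}\big)\dd m_{C\ep}.
\]
By \eqref{eq:Rq}, $\mathsf N(1)\lesssim1$. Let $\theta:M\to[0,1]$ be smooth, equal to $0$ within distance $\delta$ of $S$ and to $1$ beyond distance $3\delta$, with $|\nabla\theta|\lesssim1/\delta$. If $S=\emptyset$, take $\theta=1$.

\para{Near the singular set.}
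If $\ep\le\delta^2$, then $R_\ep\le4\delta$ on the support of $1-\theta$. Applying \eqref{eq:step0} to $(1-\theta)F$ gives
\begin{equation}\label{eq:near}
\Big|\int(1-\theta)F\,\dd(\hat m_\ep-\hat m_{\gamma\ep})\Big|\le C_\gamma\,\tau\ep\,\mathsf N(F).
\end{equation}

\para{Away from the singular set.}
Take normal coordinates $\exp_y(v)$ on a tube over a relatively compact neighbourhood of $Z\cap\operatorname{supp}\theta$ in $Z\setminus S$. Choose the tube so thin that $|v|$ is the distance to $Z$, and $\Phi$ lies within a factor $2$ of $|\dd\mu_y(v)|^2$. Let $T$ be the map $(y,v)\mapsto(y,\gamma v)$ on the tube, and the identity elsewhere.

Outside the tube, $\theta\hat m_\ep$ and $\theta\hat m_{\gamma\ep}$ are $O_{\gamma,\delta}(\ep^2)m_{C\ep}$. Inside it, Taylor's formula and \eqref{eq:mhat} give
\[
\theta\hat m_\ep=\big(a(y)+\ep P_y(v/\ep)\big)\,\ep^{-n}e^{-|\dd\mu_y(v)|^2/2\ep^2}\dd y\,\dd v+O_\delta(\ep^2)\,m_{C\ep},
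\]
where $P_y$ is an odd polynomial of degree at most three. The map $T$ sends the term containing $a$ to the same term at the parameter $\gamma\ep$, up to a Gaussian tail. An odd polynomial times a centred Gaussian is the divergence of a polynomial vector field times that Gaussian. After inserting a cutoff in $v$, an integration by parts in $v$ therefore gains a factor $\ep$ in the terms containing $P_y$. The tails and the cutoff errors are $O_{\gamma,\delta}(\ep^2)m_{C\ep}$. Thus
\begin{equation}\label{eq:far}
\Big|\int F\,\dd\big(T_*(\theta\hat m_\ep)-\theta\hat m_{\gamma\ep}\big)\Big|\le C_{\gamma,\delta}\,\ep^2\,\mathsf N(F).
\end{equation}

\para{Conclusion.}
Let $\pi'=T_*(\theta\nu_\ep)+(1-\theta)\nu_\ep$, and let $\ep$ be small in terms of $\gamma$ and $\delta$. Add \eqref{eq:near} and \eqref{eq:far}, and use $F=1$ to compare the normalizations. We get $|\int F\,\dd(\pi'-\nu_{\gamma\ep})|\le C_\gamma\tau\ep\,\mathsf N(F)$. Now subtract a constant from $F$ and apply Proposition \ref{prop:key}(b). Since $\beta q<\kappa$, H\"older's inequality and \eqref{eq:Rq} give
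\[
\|\pi'-\nu_{\gamma\ep}\|_{\bar\nu_\ep}\le C_\gamma\tau\ep.
\]
Put $\pi=(1-\tau)\nu_{\gamma\ep}+\tau\bar\nu_\ep$. By \eqref{eq:ref}, both $\pi'-\pi$ and $\nu_{\gamma\ep}-\pi$ have norm $\|\cdot\|_{\bar\nu_\ep}$ at most $C_\gamma\tau\ep$. Since $\pi\ge\tau\bar\nu_\ep$, we have $\|\cdot\|_\pi\le\tau^{-1/q'}\|\cdot\|_{\bar\nu_\ep}$. Lemma \ref{lem:PL} gives $\Wq(\pi',\nu_{\gamma\ep})\le C_\gamma\tau^{1/q}\ep$.

Finally, move $A_t$ to $(0,Tx_t)$ with probability $\theta(x_t)$, and to $(0,x_t)$ otherwise. This costs at most $\ell(t)$, and the new flat component has law $\pi'$. With \eqref{eq:flat}, we obtain
\[
\Wq(A_t,A_0)\le\ell(t)+C_\gamma\tau^{1/q}\ep+C\gamma\ep.
\]
Divide by $\ep$, and let $\ep$, then $\delta$, then $\gamma$ tend to $0$.\qed

\subsection{The rate in the anisotropic norm}

We prove Theorem \ref{thm:B}, so $G=\SU(N)$. By Proposition \ref{prop:moments} and \eqref{eq:lower}, the noise contributes exactly the order $\ep$. This settles $g=0$, and gives the lower bound for $g\ge2$. We assume $g\ge1$ and study the flat component.

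\para{Reduction to one integral.}
For $a\in G$, let $\Delta(a)$ be the least distance between two eigenvalues of $a$. The logarithm is bounded. It is smooth off the closed set $\{\Delta=0\}$, which has codimension three, and $|\dd\log|\lesssim1/\Delta$. Hence a Lipschitz function of $(\log x_a)_a$ belongs to $W^{1,1}(M)$, and the first inequality in \eqref{eq:step} applies to it by approximation.

Each $x_a$ is the holonomy of a non-separating simple loop. So we may choose the standard generators in such a way that $a_1$ is conjugate to $x_a^{\pm1}$. It follows that the images of $\nu_\ep$ and $\nu_{\ep/2}$ under $\log$ are at Kantorovich distance $O(\ep\,\mathcal I_{C\ep})$, where
\[
\mathcal I_\ep=\int\frac{\dd\nu_\ep}{\Delta(a_1)\,R_\ep}.
\]
Index the irreducible representations by strictly dominant weights $\lambda$, with dimensions $d_\lambda$ and Casimir values $c_\lambda$. Expand $p_t$ in characters and use Weyl's integration formula. The conjugacy class of $a_1$ then has density $C\sum_\lambda\omega_\lambda|D_\lambda|^2$ on the alcove, where the $\omega_\lambda\propto d_\lambda^{2-2g}e^{-tc_\lambda/2}$ sum to one, and the Weyl numerator satisfies $|D_\lambda|\lesssim\min(1,|\lambda|\Delta)$.

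This density is uniformly bounded. Hence $\log$ is continuous $\nu_0$-almost everywhere, and the images of $\nu_\ep$ converge to the image of $\nu_0$. We may therefore sum over dyadic values of $\ep$. For the upper bounds, it suffices to prove
\begin{equation}\label{eq:I}
\mathcal I_\ep\lesssim1\quad(g\ge2),\qquad\mathcal I_\ep\lesssim\log^2(e/\ep)\quad(g=1).
\end{equation}
Integrating the density over the alcove gives
\begin{equation}\label{eq:Delta}
\int\Delta(a_1)^{-3/2}\dd\nu_\ep\lesssim\sum_\lambda\omega_\lambda|\lambda|^{1/2},\qquad\int\Delta(a_1)^{-1}\dd\nu_\ep\lesssim\sum_\lambda\omega_\lambda\log(2+|\lambda|).
\end{equation}
We shall also use the invariance of $\nu_\ep$ under the twist $b_1\mapsto b_1\tau$, where $\tau$ lies in the maximal torus containing $a_1$.

\para{The case $g\ge2$ and $(N,g)\ne(2,2)$.}
Weyl's dimension formula gives $d_\lambda\ge\prod_i(\lambda_i-\lambda_{i+1})\gtrsim|\lambda|$. So the first sum in \eqref{eq:Delta} is at most $C\sum_\lambda d_\lambda^{-3/2}<\infty$. Here $\kappa\ge6$, so $R_\ep^{-1}$ is bounded in $L^3(\nu_\ep)$. H\"older's inequality gives \eqref{eq:I}.

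\para{The case $N=g=2$.}
View $\SU(2)$ as the unit quaternions, and put $a_3=a_1a_2$. Write $a_i=\cos\theta_i+u_i\sin\theta_i$, with $\theta_i\in[0,\pi]$ and $u_i$ a unit imaginary quaternion. Let $s_i=\sin\theta_i$, and let $\varphi$ be the angle between $u_1$ and $u_2$. Integrating out $b_1$ and $b_2$, we find that $(a_1,a_2)$ has a density bounded by
\[
\frac C{s_1s_2s_3}\Big|\sum_{k\ge1}\frac{e^{-tc_k/2}}k\sin k\theta_1\sin k\theta_2\sin k\theta_3\Big|\lesssim\frac1{s_1s_2s_3}.
\]
Here we used Abel summation and the uniform boundedness of the partial sums of $\sum\sin(k\theta)/k$. In these variables, Haar measure is proportional to $s_1^2s_2^2\sin\varphi\,\dd\theta_1\dd\theta_2\dd\varphi$.

On $S$ the four matrices commute. Let $P=\R+\R u_2$. Considering the commutators of $a_2$ with $a_1$ and with $b_1$, we get
\[
R_\ep\gtrsim s_2\big(s_1\sin\varphi+\dist(b_1,P)\big)\ge s_2\,(s_1\sin\varphi)^{1/2}\dist(b_1,P)^{1/2}.
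\]
Since $P$ is a subalgebra and $u_1=\bar b_1\cdot b_1u_1$, one of $b_1$ and $b_1u_1$ is at distance at least $\frac12\sin\varphi$ from $P$. The twist moves $b_1$ uniformly along the great circle through these two points. The average of $\dist(b_1,P)^{-1/2}$ over the twist is thus $O((\sin\varphi)^{-1/2})$. As $\Delta(a_1)\asymp s_1$, we obtain
\[
\mathcal I_\ep\lesssim\int s_1^{-1/2}s_3^{-1}\,\dd\theta_1\dd\theta_2\dd\varphi.
\]
For fixed $\theta_1$ and $\varphi$, we have $\cos\theta_3=(1-s_1^2\sin^2\varphi)^{1/2}\cos(\theta_2-\theta_0)$ for some $\theta_0$. Hence $\int s_3^{-1}\dd\theta_2\lesssim\log(2/(s_1\sin\varphi))$, and the integral is finite.

\para{The upper bound for $g=1$.}
At a point of $S$, the matrix $b_1$ has a repeated eigenvalue. So $R_\ep\gtrsim\sqrt\ep+\Delta(b_1)$. We average over the twist, in a basis $(\mathbf e_j)$ which diagonalizes $a_1$. Scalars do not affect $\Delta$, so we may take $\tau$ uniform among all diagonal unitary matrices. We claim that, uniformly in $b_1$,
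\begin{equation}\label{eq:minami}
\mathbb P\big(\Delta(b_1\tau)\le\delta\big)\lesssim\delta.
\end{equation}
This is a unitary Minami estimate, and we follow the method of Combes, Germinet and Klein \cite{CGK}.

For an arc $I$, let $P_I$ be the spectral projector of $b_1\tau$ and let $n_I$ be its rank. For $k\ge1$, $\langle\mathbf e_j,(b_1\tau)^k\mathbf e_j\rangle$ is a polynomial in $\tau_j$ without constant term. So the average of $\langle\mathbf e_j,P_I\mathbf e_j\rangle$ over $\tau_j$ is $|I|/2\pi$. Resampling $\tau_j$ is a rank one perturbation. By interlacing, it yields a count $n_I^{(j)}\ge n_I-1$, which is independent of $\tau_j$. Hence
\[
\E[n_I(n_I-1)]\le\sum_j\E\big[\langle\mathbf e_j,P_I\mathbf e_j\rangle\,n_I^{(j)}\big]=(N|I|/2\pi)^2.
\]
A union bound over $O(1/\delta)$ overlapping arcs of length $O(\delta)$ proves \eqref{eq:minami}.

By \eqref{eq:minami}, the average of $R_\ep^{-1}$ over the twist is $O(\log(e/\ep))$. Since $\omega_\lambda\propto e^{-ct|\lambda|^2}$, the second sum in \eqref{eq:Delta} is also $O(\log(e/\ep))$. This completes the proof of \eqref{eq:I}.

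\para{The lower bound for $g=1$.}
Write $x=(a,b)$, so that $\Phi\asymp|ab-ba|^2$ and $n=N(N-1)$. The function $F=|[\log a,\log b]|$ extends to a Lipschitz function on $\mathcal B$, and it vanishes $\nu_0$-almost surely. We bound $\int F\,\dd\nu_\ep$ from below.

By Weyl's formula, take $a=\mathrm{diag}(e^{i\theta_j})$ and $b=k\,\mathrm{diag}(e^{i\theta'_j})\,k^{-1}$. Here $\theta$ and $\theta'$ lie in the alcove $\{\theta_1>\dots>\theta_N>\theta_1-2\pi,\ \sum\theta_j=0\}$, and $k$ lies in the flag manifold. Restrict $\theta$ and $\theta'$ to a small neighbourhood of an interior point of the facet $\theta_1-\theta_N=2\pi$. Put $s=2\pi-\theta_1+\theta_N$, define $s'$ likewise, and assume $\ep^{1/3}\le s,s'\le c$ for a small constant $c$. The product of the two Weyl densities is comparable to $(ss')^2$.

Take $k=e^{Y'}e^Y$. Here $Y$ lies in the root plane of the pair $(1,N)$, with $\ep/(ss')\le|Y|\le2\ep/(ss')$, and $Y'$ lies in the sum of the other root planes, with $|Y'|\le\ep$. The volume of this set of $k$ is comparable to $\ep^n(ss')^{-2}$.

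On the block $(1,N)$, the two diagonal matrices are within $O(s)$ and $O(s')$ of scalars. Hence $|ab-ba|\lesssim ss'|Y|+|Y'|\lesssim\ep$, and the density of $\nu_\ep$ is at least a constant times $\ep^{-n}$. On the same block, the eigenvalues of each logarithm differ by nearly $2\pi i$. So $F\ge c'|Y|-C\ep\gtrsim\ep/(ss')$ if $c$ is small enough. Therefore
\[
\int F\,\dd\nu_\ep\gtrsim\ep\Big(\int_{\ep^{1/3}}^c\frac{\dd s}s\Big)^2\asymp\ep\log^2(1/\ep).
\]
This completes the proof of Theorem \ref{thm:B}.\qed

\appendix
\section{Symbolic index}
\begin{center}
\begin{tabular}{ll}
\toprule
Symbol&Meaning\\
\midrule
$t=\ep^2$&Total area\\
$M$, $w$, $z$&Flat components $G^{2g}$, lifted boundary word, class of the bundle\\
$Z$, $S$, $\kappa$&Flat connections, singular locus, its codimension in the moduli space\\
$\mu$, $\Phi$, $n$&Moment map, its squared norm, its generic rank on $Z$\\
$E_x$, $d_x$&Moving part of the symplectic slice, scaling dimension of its cone\\
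$m_\ep$, $R_\ep$&Model Gibbs measure, regularized distance to $S$\\
$\nu_\ep$, $\nu_0$&Law of the flat component, ABG measure\\
$\A(\xi)$, $\W$, $\mathcal B$&Free noise, noise space, Banach space of connections\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
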